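\documentclass{article}
\usepackage{amssymb,amsmath,cite}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}{\noindent \emph{Proof. }}{\hfill $\Box$\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\sgn}{sgn}

\title{Strong Local Rules for Planar Rhombus Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Levitov showed in 1988 that a planar rhombus tiling can have strong local rules only if each of its shadows is periodic.
The known non-periodic examples, such as the Penrose tilings, rest on quadratic irrationalities.
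We give a necessary and sufficient condition, valid for any number $n$ of edge directions and checkable by an algorithm.
It shows that strong local rules are not confined to quadratic slopes: for $n\geq 5$, the number fields which occur are exactly the real ones of degree at most $n-3$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The atoms of a quasicrystal display a long range order, although no translation preserves their arrangement.
A standard model for this is a tiling of the plane by rhombi with $n$ edge directions.
Such a tiling is the projection of a stepped surface of $\R^n$, its {\em lift}.
It is called {\em planar} when this lift fits in a tube around a plane, its {\em slope}.
The thinnest possible tubes, those of thickness one, give the {\em canonical} (or cut and project) tilings, of which the Penrose tilings are the best known.\\

Since atoms interact at short range, one wants to know which canonical tilings are imposed by their patterns of some fixed size.
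Levitov \cite{levitov} distinguished two degrees.
A tiling has {\em weak} local rules if these patterns force the slope and a bounded thickness.
It has {\em strong} local rules if they force the slope and thickness one, that is, the ideal structure and not just an approximation of it.
This paper determines the tilings which have strong local rules.
Our tiles carry no decoration; with decorations, every computable slope has weak local rules \cite{FS}.\\

Levitov proved that strong local rules require a {\em subperiod} for each triple of edge directions (his second-intersection condition).
This led him to quadratic irrationalities, and he obtained weak local rules for most quadratic slopes.
Quadraticity does not suffice: Burkov \cite{burkov} showed that the $8$-fold tilings lack even weak local rules, and B\'edaride and Fernique \cite{BF4p} extended this to the $4p$-fold tilings.
Weak local rules force the slope to be algebraic \cite{le97}, and they can go beyond degree two, as Socolar showed with the $7$-fold tilings \cite{socolar}, but these fail Levitov's condition.
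Thickness one has been reached for particular families, notably the Penrose tilings \cite{debruijn81} and their pentagonal relatives \cite{le95}; see also \cite{katz} for the octagonal family.
For $n=4$, B\'edaride and Fernique characterized weak local rules \cite{BFper,BFoct} and asked in \cite{BFper} when the thickness is one.
For arbitrary $n$, they characterized the slopes which patterns can tell apart, provided that only canonical tilings with slopes in no rational hyperplane are compared \cite{BFpat}.
To our knowledge, strong local rules had not been characterized for any $n\geq 4$.\\

Slopes which contain a rational line are already understood: they have strong local rules if they are rational, and no weak local rules otherwise (\cite{BFper}, Prop.~1 and~2).
To state the answer for the other ones, recall that a canonical tiling is dual to a grid made of $n$ families of equidistant lines.
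A {\em modulation} slides each of these lines parallel to itself, and it is {\em constant} if all the lines of a family move by the same amount.

\begin{theorem}\label{th:main}
Let $\cP$ be a canonical tiling whose slope $E\subset\R^n$ contains no rational line.
Then $\cP$ admits strong local rules if and only if the two following conditions hold.
\begin{itemize}
\item[{\rm (A)}] The slope is of one of these two kinds:
\begin{itemize}
\item[{\rm (A1)}] $E$ is generated by vectors with entries in a quadratic field, and four of the grid directions have an irrational cross-ratio;
\item[{\rm (A2)}] there are a rational plane $F$, rationals $a_i,b_i$ and an irrational $t$ such that $E$ is the member $E_t$ of the family
\begin{equation}\label{eq:pencil}
E_s=\left\{\left(\frac{x_1}{a_1+b_1s},\ldots,\frac{x_n}{a_n+b_ns}\right)~\middle|~x\in F\right\},
\end{equation}
and some rational hyperplane contains $E_t$ but not every $E_s$.
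\end{itemize}
\item[{\rm (B)}] Every bounded modulation which preserves the coincidences of $\cP$ is constant.
\end{itemize}
\end{theorem}

When (A) holds, Condition (B) amounts to a finite linear system, and the whole criterion is decidable for algebraic data.
Condition (B) is often automatic, but it can fail already for $n=4$, so that some quadratic slopes have weak local rules and no strong ones.
Case (A2) is the less expected part of the statement.
Call {\em field} of a slope the field generated by the ratios of its Grassmann coordinates.

\begin{corollary}\label{cor:fields}
For $n\geq 5$, the fields of the slopes in $\R^n$ of the canonical tilings with strong local rules are exactly the subfields of $\R$ of degree at most $n-3$ over $\Q$.
\end{corollary}

For instance, the rhombi of the $12$-fold tilings form tilings based on $\sqrt[3]{2}$ which have strong local rules.
For $n\geq 7$, the degree $n-3$ exceeds the bound $\lfloor n/2\rfloor$ considered in \cite{BFoct} for weak local rules.
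For quadratic slopes, we also determine when the rules can be made {\em perfect}, that is, when the tiling space is of finite type (Theorem~\ref{th:perfect}).
This extends the result of Le \cite{le95} on pentagonal tilings.
We do not settle whether a non-quadratic slope can have perfect rules, and we do not treat tilings of higher dimensional spaces.\\

The proof has two main ingredients.
The first is the order in which the ribbons of a tiling cross one another.
Subperiods make this order periodic in several independent ways, and its mere transitivity then forces it to come from a grid of straight lines, whose spacing may however be periodically modulated.
The second is the notion of {\em coincidence} from \cite{BF4p}, which tells which modulations escape detection by patterns of a given size.\\

Section~\ref{sec:settings} contains the definitions, and Section~\ref{sec:ribbons} encodes tilings by signs.
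Section~\ref{sec:subperiods} describes the slopes which satisfy Levitov's condition.
Section~\ref{sec:window} provides the obstructions to local rules, and Section~\ref{sec:straight} the straightening argument.
Section~\ref{sec:proofs} draws the conclusions and gives examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Settings}
\label{sec:settings}

\paragraph{Rhombus tiling and lift.}
Fix pairwise non-collinear unit vectors $\vec v_1,\ldots,\vec v_n$ of $\R^2$, $n\geq 3$, and let $T_{ij}$ be the rhombus spanned by $\vec v_i$ and $\vec v_j$.
By a {\em tiling} we mean an edge-to-edge tiling of $\R^2$ by translates of these rhombi.
Replacing each edge $\vec v_i$ by the basis vector $e_i$ of $\R^n$ yields a surface made of unit squares of $\Z^n$, defined up to an integer translation: the {\em lift}.
We identify vertices and tiles with their lifts.
A tiling is {\em planar}, with {\em slope} the vector plane $E$ and {\em thickness} at most $\theta$, if its lift lies in $E+\gamma+[0,\theta]^n$ for some $\gamma\in\R^n$.
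We use the supremum norm on $\R^n$.

\paragraph{Grassmann coordinates.}
Given a basis $(u,v)$ of $E$, set $G_{ij}=u_iv_j-u_jv_i$.
As in \cite{BF4p}, slopes are assumed to be nondegenerate: for $i\neq j$, the number $G_{ij}$ is non-zero and has the sign of $\det(\vec v_i,\vec v_j)$.
The {\em cross-ratios} $G_{ik}G_{jl}/(G_{il}G_{jk})$ are those of the lines $E\cap\{x_i=0\}$.
For each triple $J=ijk$ of distinct indices, the linear form
$$
\ell_{ijk}(x)=G_{jk}x_i+G_{ki}x_j+G_{ij}x_k
$$
vanishes on $E$.
It is an equation of the projection of $E$ onto $\R^J$, called a {\em shadow}.
The Pl\"ucker relation gives
\begin{equation}\label{eq:plucker}
\frac{\ell_{ijk}}{G_{ij}G_{ik}}+\frac{\ell_{ikl}}{G_{ik}G_{il}}+\frac{\ell_{ilj}}{G_{il}G_{ij}}=0.
\end{equation}

\paragraph{Rational hull.}
We denote by $R$ the smallest rational subspace of $\R^n$ which contains $E$.
By Kronecker's theorem, $E+N(R\cap\Z^n)$ is dense in $R$ for any integer $N\geq 1$.

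\paragraph{Canonical tiling.}
Draw in the affine plane $E+\gamma$ the lines $x_i=m$, for $1\leq i\leq n$ and $m\in\Z$.
We call $\gamma$ {\em regular} if no three of them meet, that is, if $\ell_J(z-\gamma)\neq 0$ for every triple $J$ and every $z\in\Z^n$.
The duality of de Bruijn \cite{debruijn81,debruijn86} turns each crossing into a tile and each cell into a vertex, whose $i$-th entry is the label $m$ of the first line of the $i$-th family above the cell.
The result is the {\em canonical tiling} $\cP(E,\gamma)$, which lies in $E+\gamma+[0,1]^n$.
It is repetitive: each of its patterns occurs in every large enough ball.
The duality also produces a tiling from unevenly spaced lines, as long as the gaps lie between two positive constants and no three lines meet.
Throughout, $\cP$ stands for $\cP(E,\gamma)$ with $\gamma$ regular.

\paragraph{Local rules.}
An {\em $r$-map} is the set of the tiles which meet a closed ball of radius $r$, and $\cT(r)$ is the set of the $r$-maps of $\cT$ up to translation.
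The tiling $\cP$ admits {\em weak local rules} if, for some $r$ and $\theta$, the inclusion $\cT(r)\subset\cP(r)$ forces $\cT$ to be planar with slope $E$ and thickness at most $\theta$.
The rules are {\em strong} if one can take $\theta=1$.
They are {\em perfect} if the inclusion forces every pattern of $\cT$ to occur in $\cP$.

\paragraph{Subperiod.}
A {\em subperiod} of the triple $J$ is a non-zero $p\in\Z^J$ with $\ell_J(p)=0$.
The triple is {\em rational} if it has two independent subperiods, and {\em irrational} otherwise.
In the latter case, $\ell_J$ does not vanish on $R$, and it maps each finite index subgroup of $\Z^n$ onto a dense subgroup of $\R$.
We denote by $q_i$ the greatest common divisor of the entries $p_i$, where $p$ ranges over the subperiods of the irrational triples which contain $i$.

\paragraph{Coincidence.}
A {\em circuit} is a family of triples $J_1,\ldots,J_k$ (repetitions are allowed) with non-zero reals $\lambda_1,\ldots,\lambda_k$, such that $\sum\lambda_a\ell_{J_a}$ vanishes on $R$ while any $k-1$ of the $\ell_{J_a}$'s are linearly independent on $R$.
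Up to scaling, there are finitely many circuits.
A {\em coincidence} of $\cP$ is a circuit together with points $z^1,\ldots,z^k\in\Z^n$ such that
$$
\sum_a\lambda_a\ell_{J_a}(z^a-\gamma)=0.
$$
This means that some translate of $E+\gamma$ by a vector of $R$ has a triple point at each of the $k$ places $(J_a,z^a)$.
It is the notion of \cite{BF4p}, adapted to the case where $R$ may differ from $\R^n$.

\paragraph{Modulation.}
A {\em modulation} is a map $\delta:\Z^n\to\R^n$ of the form $\delta(z)=(\delta_1(z_1),\ldots,\delta_n(z_n))$.
Think of the line $x_i=m$ as moving with speed $\delta_i(m)$.
It {\em preserves} the above coincidence if
$$
\sum_a\lambda_a\ell_{J_a}(\delta(z^a))=0.
$$
Let $M(\cP)$ be the vector space of the bounded modulations which preserve all the coincidences of $\cP$.
It contains $R$, seen as a space of constant maps.
Condition (B) says that it contains only constant maps.

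%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Along the ribbons}
\label{sec:ribbons}

In any tiling, the tiles with an edge $\vec v_i$ are glued along these edges into {\em ribbons}, which we orient so that $\det(\vec v_i,\cdot)$ increases.
A straight line directed by $\vec v_i$ crosses each of them.
Along such a line, the $i$-th entry of the lift goes up by one in each ribbon and is constant in between.
Hence at most one ribbon lies between two given consecutive values of this entry.
Along this ribbon, the $k$-th entry changes only in the tiles $T_{ik}$, each time by $\sgn G_{ik}$.

For $a,b\in\Z$, the lift has therefore at most one tile $y+[0,1]e_i+[0,1]e_j$ with $y_i=a$ and $y_j=b$.
We denote it by $T_{ij}(a,b)$ and call $y$ its {\em base}.
The tiling is {\em complete} if all these tiles exist.

\begin{definition}
The {\em signs} of a lifted complete tiling are defined for $z\in\Z^n$ by
$$
\chi_{ijk}(z)=\sgn\left(G_{ij}\left(z_k+\tfrac12-y_k\right)\right),
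$$
where $y$ is the base of $T_{ij}(z_i,z_j)$.
\end{definition}

If $x\in E+\gamma$ has $x_i=z_i$ and $x_j=z_j$, then $\ell_{ijk}(z-\gamma)=G_{ij}(z_k-x_k)$.
The signs of $\cP$ are thus
$$
\chi^\cP_J(z)=\sgn\ell_J(z-\gamma).
$$
The next lemma, a standard fact on pseudolines, is what remains of (\ref{eq:plucker}) in an arbitrary tiling.

\begin{lemma}\label{lem:order}
The sign $\chi_{ijk}(z)$ is alternating in $i,j,k$.
For distinct $i,j,k,l$ and any $z$, the three signs
$$
\sgn(G_{ij}G_{ik})\chi_{ijk}(z),\qquad\sgn(G_{ik}G_{il})\chi_{ikl}(z),\qquad\sgn(G_{il}G_{ij})\chi_{ilj}(z)
$$
are not all equal.
\end{lemma}

\begin{proof}
Antisymmetry in $i,j$ is clear.
The first of the three signs is positive exactly when $T_{ij}(z_i,z_j)$ comes before $T_{ik}(z_i,z_k)$ in their common ribbon.
This gives the antisymmetry in $j,k$.
The last claim says that the order of three tiles in a ribbon has no cycle.
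\end{proof}

\begin{lemma}\label{lem:tube}
Let $\gamma'\in\R^n$.
A lifted complete tiling lies in $E+\gamma'+[0,1]^n$ if and only if $\chi_J(z)\ell_J(z-\gamma')\geq 0$ for all $J$ and $z$.
\end{lemma}

\begin{proof}
Consider a tile $T_{ij}$ with base $y$, and the point $x\in E+\gamma'$ with $x_i=y_i$ and $x_j=y_j$.
The inequalities which involve this tile say that $0\leq y_k-x_k\leq 1$ for all $k\neq i,j$.
If so, the tile lies in $x+[0,1]^n$.
Conversely, if the tile lies in the tube, then its image under $\ell_{ijk}$ lies in that of $x+[0,1]^n$, which gives $0\leq y_k-x_k\leq 1$.
\end{proof}

We now express local rules in terms of signs.
Say that a lifted complete tiling is {\em $\rho$-close} to $\cP$ if:
\begin{itemize}
\item[(L1)] $\chi_J(z)=\chi^\cP_J(z)$ for all $J$ and $\|z\|\leq\rho$;
\item[(L2)] for each vertex $y$, there is $u\in R\cap\Z^n$ such that $y+u$ is a vertex of $\cP$ and $\chi_J(z)=\chi^\cP_J(z+u)$ for all $J$ and $\|z-y\|\leq\rho$;
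\item[(L3)] $\chi_J(z+p)\geq\chi_J(z)$ for all $z$, whenever $p\in\Z^n$, $\|p\|\leq\rho$ and $\ell_J(p)\geq 0$.
\end{itemize}
For large $\rho$, (L3) applies to generators of $\Z^n\cap\ker\ell_J$ and to their opposites, so that $\chi_J(z)$ depends only on $\ell_J(z)$.

\begin{lemma}\label{lem:local}
For each $\rho$, there is $r$ such that any tiling with $\cT(r)\subset\cP(r)$ is complete and has a lift which is $\rho$-close to $\cP$.
Conversely, for each $r$, there is $\rho$ such that $\cT(r)\subset\cP(r)$ holds for any complete tiling whose signs within distance $\rho$ of each vertex are, up to an integer translation, signs of $\cP$.
\end{lemma}

\begin{proof}
In $\cP$, the tile $T_{ij}(a,b)$ is at bounded distance from the point of $E$ whose $i$-th and $j$-th entries are $a$ and $b$.
Hence a large $r$-map centered on it contains the tiles $T_{ij}(a+p_i,b+p_j)$ for $\|p\|\leq\max(\rho,1)$.
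The same then holds in $\cT$, which is thus complete.
Property (L3) is an inequality between $p_k$ and the difference of the $k$-th entries of two such tiles, so it passes from $\cP$ to $\cT$.
By repetitivity, a large $r$-map of $\cT$ contains a copy of any prescribed pattern of $\cP$.
We choose the lift of $\cT$ which agrees with that of $\cP$ on a large pattern around the origin, and (L1) follows.

A large $r$-map around a vertex determines the signs within distance $\rho$ of this vertex.
This gives (L2), except for the condition $u\in R$.
Let $c$ be one of finitely many integer linear forms which define $R$.
It takes finitely many values on the vertices of $\cP$.
If a pattern contains both a minimum and a maximum of $c$, then so do all its occurrences.
There is thus $r_0$ such that $c$ reaches its maximum in every ball of radius $r_0$ of $\cP$.
For $r\geq r_0+1$, the maximum of $c$ over the vertices of $\cT$ in a ball of radius $r_0$ does not change when the center moves by at most $1$.
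It is therefore constant, and by the choice of the lift it is the same as in $\cP$.
Hence $c(u)=0$.

For the converse, note that $z$ is the base of a tile $T_{ij}$ if and only if $\chi_{ijk}(z)\neq\chi_{ijk}(z-e_k)$ for all $k\neq i,j$, and that the lifts of the $r$-maps have bounded diameter.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subperiods in every shadow}
\label{sec:subperiods}

In this section, $E$ contains no rational line and every triple has a subperiod.
Levitov \cite{levitov} already drew quadratic constraints from this hypothesis; we need an exact description.
For a set $I$ of indices, let $A_I$ be the $\Q$-vector space of the $v\in E$ such that $v_i\in\Q$ for all $i\in I$.
By nondegeneracy, $\dim A_{ij}=2$.
Our hypotheses read $A_{\{1,\ldots,n\}}=0$ and $A_{ijk}\neq 0$.

\begin{proposition}\label{prop:matroid}
There are a $4$-dimensional $\Q$-vector space $V\subset E$ and non-zero $\Q$-linear forms $\eta_1,\ldots,\eta_n:V\to\Q$ such that $A_i\cap V=\ker\eta_i$ and $A_{ij}\subset V$ for all $i\neq j$.
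\end{proposition}

\begin{proof}
Since $E$ is not rational, some $A_{12k}$, say $A_{123}$, has dimension one.
Its generator has an irrational entry, say the fourth, so that $A_{1234}=0$.
For $l\leq 4$, pick a non-zero $y^l\in E$ whose first four entries, except the $l$-th, are rational.
The $l$-th is then irrational.
The four vectors are thus independent over $\Q$.
Let $V$ be their span.
For $\{i,j,k,l\}=\{1,2,3,4\}$, the space $A_{ij}$ is spanned by $y^k$ and $y^l$, and $A_i\cap V$ is a hyperplane of $V$.

Let $m>4$.
Since $A_{ijm}\neq 0$, the images of the $y^l$'s in $V/(A_m\cap V)$ are pairwise dependent, so this quotient has dimension at most one.
It is not zero, since $A_{1m}$ cannot contain the $3$-dimensional space $A_1\cap V$.
Hence each $A_m\cap V$ is a hyperplane.
Any two of them meet in dimension at least two, whence $A_{ij}\subset V$.
\end{proof}

It follows that the $\eta_i$'s are pairwise independent, that they have rank $4$, and that a triple is irrational exactly when its three forms are independent.
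We call {\em basis} a set of four indices whose forms are independent, that is, such that $A_{ijkl}=0$.
We shall use three consequences.
\begin{itemize}
\item[(F1)] Each index and each irrational triple lies in a basis, and any two bases are linked by a chain of bases in which consecutive ones share a triple.
\item[(F2)] Let $I$ be the set of all the indices, or of all but one.
The shadow equations of the irrational triples in $I$ define the projection of $E$ onto $\R^I$.
Indeed, $I$ contains an irrational triple, and each further index forms an irrational triple with two of its elements; this gives $|I|-2$ independent equations.
The same triples work for any other nondegenerate plane.
\item[(F3)] The integers $q_i$ are non-zero.
Indeed, in a basis containing $i$, the subperiods of the three triples containing $i$ lift to vectors of $E$ which span $A_i\cap V$, and this space has vectors whose $i$-th entry is $1$.
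\end{itemize}

\begin{proposition}\label{prop:normal}
Let $K$ be the field generated by the cross-ratios.
There are a $2$-dimensional $\Q$-vector space $W\subset\R$ with $1\in W$ and $KW=W$, non-zero numbers $w_i\in W$, and linear forms $f_i$ on $\R^2$ with coefficients in $K$, such that
$$
E=\left\{\left(f_1(v)/w_1,\ldots,f_n(v)/w_n\right)~\middle|~v\in\R^2\right\}.
$$
Hence either $E$ satisfies {\rm (A1)}, or $E$ is the member $E_t$ of a family {\rm (\ref{eq:pencil})}, with $t$ irrational.
\end{proposition}

\begin{proof}
The $i$-th coordinate maps the hyperplane $A_i\cap V$ onto $\Q$, and $V$ onto a space of dimension two.
The real line $D_i=E\cap\{x_i=0\}$ thus meets $V$ in a space of dimension two.
In particular $V=(V\cap D_1)\oplus(V\cap D_2)$.
Identify $E$ with $\R^2$ so that $D_1$ and $D_2$ are the axes and $(1,1)\in V\cap D_3$.
Then $V$ is a product $W_1\times W_2$ which meets the diagonal in dimension two, so $W_1=W_2=:W$.

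For $i\geq 4$, the slope $\kappa_i$ of $D_i$ satisfies $\kappa_iW\subset W$, again because $V\cap D_i$ has dimension two.
These slopes generate $K$, so $KW=W$.
The $i$-th coordinate is $f_i/w_i$, where $f_i$ is an equation of $D_i$ with coefficients in $K$ and $w_i\in\R$.
It takes the value $1$ on $V$, so $w_i\in f_i(V)=W$.
Finally, either $K=W$ is a quadratic field, or $K=\Q$ and $W=\Q+\Q t$.
\end{proof}

We may assume that $w_i>0$ and that $G_{ij}=[ij]/(w_iw_j)$, where $[ij]=\det(f_i,f_j)$.
Then $\ell_{ijk}$ is a positive multiple of
\begin{equation}\label{eq:L}
L_{ijk}(z)=[jk]w_iz_i+[ki]w_jz_j+[ij]w_kz_k.
\end{equation}
This form maps $\Q^3$ into $W$.
Conversely, then, every triple has a subperiod as soon as the slope is quadratic or belongs to a family (\ref{eq:pencil}).

\begin{proposition}\label{prop:degree}
If $E$ satisfies {\rm (A2)}, then its field is $\Q(t)$ and $t$ is algebraic of degree at most $n-3$.
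\end{proposition}

\begin{proof}
Here $w_i=a_i+b_it$ and the $f_i$'s are rational.
The ratio $G_{ik}/G_{jk}$ is a rational multiple of $w_j/w_i$.
One of these is irrational and thus generates $\Q(t)$.

Let $\sum c_ix_i=0$ be the hyperplane of (A2).
The rational function $\sum c_if_i/(a_is_0+b_is_1)$, whose values are linear forms, is non-zero and vanishes at $(s_0,s_1)=(1,t)$.
Group the terms with proportional denominators, and keep the $m$ groups whose sum is non-zero.
Clearing denominators yields a non-zero homogeneous polynomial of degree $m-1$.
It factors as $PQ$, where $P$ is the homogenized minimal polynomial of $t$ and $Q$ has linear forms as coefficients.
If a kept group consists of a single index $i$, then $Q(b_i,-a_i)$ is a non-zero rational multiple of $f_i$.

Assume $\deg P\geq n-2$.
Then $m\geq n-1$, so at least $n-2\geq 2$ kept groups are singletons.
Their forms $f_i$ are not proportional, hence $Q$ is not constant.
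This forces $m=n$ and $\deg Q=1$.
So $f_i=r_i(a_ig+b_ig')$ for all $i$, with $r_i\in\Q^*$ and two independent forms $g$ and $g'$.
The vector $v$ such that $g(v)=1$ and $g'(v)=t$ gives the rational point $(r_1,\ldots,r_n)$ of $E$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{In the window}
\label{sec:window}

The patterns of $\cP$ correspond to the cells which the hyperplanes $\{x~|~\ell_J(z-x)=0\}$ cut in $\gamma+R$.
Modulo $E$, this is the usual subdivision of the window.
We use it in the following form.

\begin{lemma}\label{lem:window}
Consider finitely many triples $J_a$, points $z^a\in\Z^n$ and signs $\sigma_a$.
There is $u\in R\cap\Z^n$ with $\chi^\cP_{J_a}(z^a+u)=\sigma_a$ for all $a$ if and only if
$$
\sum\lambda_a\ell_{J_a}(z^a-\gamma)>0
$$
for every circuit formed by some of these triples with $\lambda_a\sigma_a>0$.
\end{lemma}

\begin{proof}
By Kronecker's theorem, $u$ exists if and only if the strict inequalities $\sigma_a\ell_{J_a}(z^a+x-\gamma)>0$ have a solution $x\in R$.
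By the theorem of the alternative (\cite{schrijver}, Section 7.8), this fails exactly when some non-trivial non-negative combination of the left-hand sides is a non-positive constant.
The non-negative combinations which are constant on $R$ form a cone, whose extreme rays are the circuits of the statement.
\end{proof}

The first obstruction is Levitov's \cite{levitov}.
We include a proof because we need it for each $\gamma$, including when $R\neq\R^n$.

\begin{proposition}\label{prop:levitov}
If $\cP$ admits strong local rules, then every triple has a subperiod.
\end{proposition}

\begin{proof}
Assume that $J$ has none.
Then $H=\{x\in\gamma+R~|~\ell_J(x)=0\}$ is a hyperplane of $\gamma+R$.
Pick $x\in H$ which satisfies no equation $\ell_{J'}(z-x)=0$ other than those which hold on all of $H$.
Since $\gamma$ is regular, such an equation requires $\ell_{J'}$ and $\ell_J$ to have the same kernel in $R$.
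Then $J'$ has no subperiod either.
Indeed, given a subperiod $p$, the vectors of $R$ whose projection onto $\R^{J'}$ lies in $\R p$ would form a rational subspace of $\ker\ell_J$ containing a line of $E$, and its projection onto $\R^J$ would contain a subperiod of $J$.

The grid of $E+x$ thus has finitely many triple points.
Take regular $\gamma^\pm\in\gamma+R$ very close to $x$, on either side of $H$.
The tilings $\cP^\pm=\cP(E,\gamma^\pm)$ have $\chi_J(0)=\pm1$ (up to exchanging them), and their patterns occur in $\cP$.
On a ball as large as we like, they differ only within a fixed bounded region.

Fix $r$.
Take two distant occurrences in $\cP$ of a large central pattern of $\cP^+$, translated by $u$ and $u'$.
These vectors are far apart and at bounded distance from $E$, so their projections onto $\Z^J$ differ, and we may assume $\ell_J(u)<\ell_J(u')$.
Replace the second occurrence by the corresponding pattern of $\cP^-$.
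The new tiling satisfies $\cT(r)\subset\cP(r)$, $\chi_J(u)=1$ and $\chi_J(u')=-1$.
By Lemma~\ref{lem:tube}, it does not have thickness one.
\end{proof}

The other obstructions come from the next proposition, which is to modulations what Prop.~3 of \cite{BF4p} is to curves of slopes.

\begin{proposition}\label{prop:deform}
Let $\delta$ be a modulation which preserves the coincidences of $\cP$.
Assume that $\delta(z)-\Delta z$ is bounded, for a diagonal matrix $\Delta$ with $\Delta R\subset R$.
Fix $r$.
For all small $\varepsilon$ outside a countable set, the lines $x_i=m+\varepsilon\delta_i(m)$ of $E+\gamma$ are dual to a planar tiling $\cP_\varepsilon$ of slope $(1+\varepsilon\Delta)^{-1}E$ such that $\cP_\varepsilon(r)\subset\cP(r)$.
\end{proposition}

\begin{proof}
Outside a countable set of $\varepsilon$, no three lines meet.
The dual tiling is complete and has signs
$$
\chi_J(z)=\sgn\ell_J(z+\varepsilon\delta(z)-\gamma).
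$$
Its vertices are at bounded distance, uniformly for small $\varepsilon$, from $(1+\varepsilon\Delta)^{-1}E\subset R$.
Since $R$ is rational, they fall in a fixed finite set of classes modulo $R$.

Let $\rho$ be given by the second part of Lemma~\ref{lem:local}.
Consider a circuit, scaled so that $\max|\lambda_a|=1$, and points $z^a$ within distance $\rho$ of a same vertex.
Set
$$
b=\sum\lambda_a\ell_{J_a}(z^a-\gamma)
\qquad\textrm{and}\qquad
b'=\sum\lambda_a\ell_{J_a}(\delta(z^a)).
$$
As $\sum\lambda_a\ell_{J_a}$ vanishes on $R$ and on $\Delta R$, the number $b$ takes finitely many values and $b'$ is bounded.
Moreover $b=0$ implies $b'=0$.
For small $\varepsilon$, the inequality $b+\varepsilon b'>0$ thus implies $b>0$.
Now $b+\varepsilon b'>0$ holds whenever $\lambda_a\chi_{J_a}(z^a)>0$ for all $a$.
By Lemma~\ref{lem:window}, the signs around each vertex occur in $\cP$, and Lemma~\ref{lem:local} concludes.
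\end{proof}

\begin{proposition}\label{prop:pencil}
Assume that $E$ is not rational and is the member $E_t$ of a family {\rm (\ref{eq:pencil})}.
If $R$ contains every $E_s$, then $\cP$ admits no weak local rules.
\end{proposition}

\begin{proof}
Group the indices into classes according to the proportionality of $(a_i,b_i)$.
After rescaling the coordinates of $F$ by rationals, $w_i=a_i+b_it$ is constant on each class.
The functions $1/(a_i+b_is)$ of distinct classes are linearly independent.
The $E_s$'s therefore span the direct sum of the projections of $F$ onto the classes.
This space is rational, hence equal to $R$.
So $R$ is stable under every diagonal matrix which is constant on classes, for instance $D=\mathrm{diag}(w_i)$.

Choose a $\Q$-linear real map $\nu$ on the span of $1$, $t$ and the $w_i\gamma_i$'s, with $\nu(1)=0$ and $\nu(t)=1$.
Define
$$
\delta_i(m)=\nu(w_i(m-\gamma_i))/w_i.
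$$
Its linear part $\Delta=\mathrm{diag}(b_i/w_i)$ is constant on classes.
Each $\ell_J$ is proportional to $\ell^F_J\circ D$, where $\ell^F_J$ is a rational shadow equation of $F$.
Since $DR=R$ is rational, each coincidence can be written $\sum\lambda_a\ell^F_{J_a}(D(z^a-\gamma))=0$ with rational $\lambda_a$'s.
Applying $\nu$ gives $\sum\lambda_a\ell^F_{J_a}(D\delta(z^a))=0$, so $\delta$ preserves it.

It remains to see that the slopes given by Proposition~\ref{prop:deform} differ from $E$.
Otherwise $\Delta E\subset E$, and the coordinates would be $n\geq 3$ pairwise independent eigenvectors of the transpose of $\Delta|_E$.
Then $\Delta$ would be scalar, there would be a single class, and $E$ would be rational.
\end{proof}

The $8$-fold and $12$-fold tilings fall under this proposition, with two classes: the odd and the even indices (compare with \cite{BF4p}, Prop.~2).

\begin{proposition}\label{prop:modulation}
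Assume that $E$ contains no rational line and that every triple has a subperiod.
If $\delta\in M(\cP)$, then each $\delta_i$ has period $q_i$.
If some $\delta\in M(\cP)$ is not constant, then $\cP$ admits no strong local rules.
\end{proposition}

\begin{proof}
Let $p$ be a subperiod of an irrational triple $J$.
For any $z$, the points $z$ and $z+p$ form a coincidence with the circuit $\ell_J-\ell_J$.
Hence $\ell_J(\delta(z+p)-\delta(z))=0$.
Letting only $z_i$ vary, for $i\in J$, shows that $\delta_i(m+p_i)-\delta_i(m)$ does not depend on $m$.
It is zero since $\delta$ is bounded.
This gives the periods, which are non-zero by (F3).

Assume that $\delta_i$ is not constant, and let $J$ be an irrational triple containing $i$.
Apply Proposition~\ref{prop:deform} with $\Delta=0$.
On each coset of $\prod q_j\Z$, the form $\ell_J$ takes dense values, and the sign $\chi_J$ of $\cP_\varepsilon$ switches at the value $\ell_J(\gamma-\varepsilon\delta(z))$.
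This value is not the same on all cosets.
By Lemma~\ref{lem:tube}, $\cP_\varepsilon$ does not have thickness one.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Straightening the ribbons}
\label{sec:straight}

We now show that, under Condition (A), local rules leave no freedom other than modulations.
We start with a lemma on colorings.
Its first half is the argument of Hyers \cite{hyers} on approximately additive maps; such maps also underlie the planarity proof of \cite{BFper}.
Its second half turns a bounded error into no error at all.
A related rigidity, for three families of lines, appears in \cite{AHI}.

\begin{lemma}\label{lem:colors}
Let $\Gamma$ be an abelian group and $o_1,o_2,o_3:\Gamma\to\{-1,1\}$.
Assume that $o_1(x_1)$, $o_2(x_2)$ and $o_3(x_3)$ are not all equal whenever $x_1+x_2+x_3=0$.
Assume also that, for some $h\in\Gamma$, each sequence $(o_a(x+mh))_{m\in\Z}$ is non-decreasing and not constant.
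Let $\phi_a(x)$ be the largest $m$ such that $o_a(x-mh)=1$.
\begin{enumerate}
\item There is a homomorphism $\mu:\Gamma\to\R$ such that each $\phi_a-\mu$ is bounded.
\item If $\mu(\Gamma)$ is dense, then there are reals $c_1,c_2,c_3$ with sum zero such that $o_a(x)=\sgn(\mu(x)-c_a)$ whenever $\mu(x)\neq c_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\phi_a(x+h)=\phi_a(x)+1$, and $o_a(x)=1$ exactly when $\phi_a(x)\geq 0$.
For $x_1+x_2+x_3=0$, let $S(x_1,x_2)=\sum\phi_a(x_a)$.
If $S\geq 0$ or $S\leq-3$, then adding to the $x_a$'s multiples of $h$ with sum zero makes the three signs equal.
Hence $S\in\{-2,-1\}$.
Consequently,
$$
\phi_1(x+y)-\phi_1(x)-\phi_1(y)+\phi_1(0)=S(x+y,0)-S(x,y)-S(y,0)+S(0,y)
$$
is bounded.
So $\mu(x)=\lim 2^{-m}\phi_1(2^mx)$ exists, is additive, and is at bounded distance from $\phi_1$.
The boundedness of $S(-x,x)$ and $S(-x,0)$ gives the same for $\phi_2$ and $\phi_3$.

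Assume now that $\mu(\Gamma)$ is dense.
The numbers
$$
c_a^-=\inf\{\mu(x)~|~o_a(x)=1\}
\qquad\textrm{and}\qquad
c_a^+=\sup\{\mu(x)~|~o_a(x)=-1\}
$$
are finite, and $d_a=c_a^+-c_a^-$ is non-negative by density.
If $o_1(x_1)=o_2(x_2)$, then $o_3(-x_1-x_2)$ has the opposite sign.
Using this for both signs yields
$$
c_1^-+c_2^-+c_3^+\geq 0\geq c_1^++c_2^++c_3^-.
$$
Hence $d_1+d_2\leq d_3$.
The two symmetric inequalities also hold, and adding the three gives $d_1=d_2=d_3=0$.
The displayed inequalities then show that the $c_a=c_a^\pm$ have sum zero.
\end{proof}

\begin{proposition}\label{prop:straight}
Assume that $E$ contains no rational line and satisfies {\rm (A)}.
If $\rho$ is large enough, then for any tiling $\cT$ which is $\rho$-close to $\cP$, there is $\delta\in M(\cP)$ with $\|\delta\|\leq 1$ such that
\begin{equation}\label{eq:straight}
\chi_J(z)\,\ell_J(z+\delta(z)-\gamma)\geq 0\qquad\textrm{for all $J$ and $z$.}
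\end{equation}
\end{proposition}

\begin{proof}
Every triple has a subperiod, so Section~\ref{sec:subperiods} applies.
We use the forms $L_J$ of (\ref{eq:L}), built from the given family in case (A2).
We shall impose finitely many lower bounds on $\rho$, all independent of $\cT$.
The proof has five steps.\\

\noindent {\bf Step 1.}
We show that each irrational shadow of $\cT$ stays near a plane.
Fix a basis $\{i,j,k,l\}$ and single out the index $i$.
The forms
$$
\tau_1=\frac{L_{ijk}}{[ij][ik]},\qquad\tau_2=\frac{L_{ikl}}{[ik][il]},\qquad\tau_3=\frac{L_{ilj}}{[il][ij]}
$$
map $\Q^n$ into $W$ and have sum zero by (\ref{eq:plucker}).
Since $A_{ijkl}=0$, the map $(\tau_1,\tau_2)$ is one-to-one on $\Q^{\{i,j,k,l\}}$, hence onto $W^2$.
There are thus a subgroup $\Gamma\simeq\Z^2$ of $W$ and a finite index subgroup $\Lambda$ of $\Z^n$ which $(\tau_1,\tau_2)$ maps onto $\Gamma^2$.
Fix $h>0$ in $\Gamma$.

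Let $o_1,o_2,o_3$ be the three signs of Lemma~\ref{lem:order}.
By (L3), $o_a$ is a function of $\tau_a$, and it does not decrease when $\tau_a$ increases by one of finitely many amounts chosen in advance.
Along a suitable coordinate axis, $o_a$ is $-1$ at one end and $1$ at the other.
Comparing a step along this axis with a larger multiple of $h$ shows that the same holds along any progression of step $h$.
The function $\phi_a$ of Lemma~\ref{lem:colors} is therefore defined on the whole group $\tau_a(\Z^n)$.
Comparing $x$ with the nearest multiples of $h$ gives
\begin{equation}\label{eq:lip}
|\phi_a(y+x)-\phi_a(y)-x/h|\leq 1
\end{equation}
for all $y$, and for all $x$ in a finite subset of $\tau_a(\Z^n)$ chosen in advance.

For each $z$, Lemma~\ref{lem:order} on the coset $z+\Lambda$ shows that the maps $x\mapsto o_a(\tau_a(z)+x)$ satisfy the hypotheses of Lemma~\ref{lem:colors} on $\Gamma$.
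We get a homomorphism $\mu$, which we extend $\Q$-linearly to $W$.
By (\ref{eq:lip}) for coset representatives, $\mu$ does not depend on $z$.
By (\ref{eq:lip}) for large multiples of generators of $\Gamma$, it is as close as we like to $x\mapsto x/h$.

By (F1), we thus have for each irrational triple $J$ a $\Q$-linear map $\mu_J:W\to\R$ such that $\chi_J=\sgn(\mu_J\circ L_J)$ wherever $|\mu_J\circ L_J|$ is large enough.
This property determines $\mu_J$ up to a positive factor, and $\mu_J$ is close to a multiple of the identity.
With $\sim$ denoting proportionality of maps, the common $\mu$ found above gives, in any basis,
\begin{equation}\label{eq:transport}
\mu_{ijl}(x)\sim\mu_{ijk}\left(\frac{[ik]}{[il]}\,x\right).
\end{equation}

\noindent {\bf Step 2.}
We show that each $\mu_J$ is a multiple of the identity.

Assume (A1).
Some basis has an irrational cross-ratio.
Otherwise, choose coordinates on $E$ in which the four grid directions of a basis are rational.
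Each further index forms a basis with three of these, so its direction would be rational too, and so would be all the cross-ratios.
In such a basis, compare (\ref{eq:transport}) with the relation obtained by exchanging $i$ and $j$:
$$
\mu_{ijk}(\kappa x)\sim\mu_{ijk}(x),\qquad\textrm{where }\kappa=\frac{[ik][jl]}{[il][jk]}\notin\Q.
$$
On $W=\Q(\kappa)$, the only such maps are the multiples of the identity and of the Galois conjugation.
The latter is excluded because $\mu_{ijk}$ is close to a multiple of the former.
By (\ref{eq:transport}) and (F1), the conclusion spreads to all the irrational triples.

Assume (A2).
The $[ij]$'s are rational, so (\ref{eq:transport}) and (F1) show that all the $\mu_J$'s are proportional.
Scale them so that $\mu_J(1)=1$.
Then $s=\mu_J(t)$ is close to $t$, and $\mu_J\circ L_J$ is a shadow equation of $E_s$.
Since $\chi_{ijk}$ switches at the base of each tile $T_{ij}$, this equation is bounded on these tiles.
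It is thus bounded on the whole lift, because by (L2) each vertex has such a tile nearby.
By (F2), the lift stays at bounded distance from $E_s$.
By (L2), it also stays at bounded distance from $R$.
Since its first two entries take all the values in $\Z^2$, we get $E_s\subset R$.
But the hyperplane of (A2) contains $R$ and only finitely many $E_s$'s.
Hence $s=t$.\\

\noindent {\bf Step 3.}
We show that the signs are exact on cosets.
Let $N$ be such that $N\Z^n$ lies in all the subgroups $\Lambda$ of Step 1.
We now know that $\mu(x)=x/h$, so the second part of Lemma~\ref{lem:colors} applies.
For each irrational $J$ and each $z$, there is a real $c_J(z)$ such that, on $z+N\Z^n$,
$$
\chi_J=\sgn(\ell_J-c_J(z))\qquad\textrm{wherever }\ell_J\neq c_J(z).
$$
By density, it is unique.
It depends only on the entries of $z$ indexed by $J$, modulo $N$.
Since the thresholds of Lemma~\ref{lem:colors} have sum zero, the $c_J(z)$'s satisfy in each basis the same relations (\ref{eq:plucker}) as the $\ell_J$'s.
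By (L1) and density, $c_J(z)$ is as close as we like to $\ell_J(\gamma)$.\\

\noindent {\bf Step 4.}
We show that these thresholds come from a modulation.
Fix $z$ and a basis $B_0$.
For each index $m\notin B_0$, choose a basis $B_m\subset B_0\cup\{m\}$ containing $m$.
Solving a triangular system, we find $x\in\R^n$ such that $\ell_J(x)=c_J(z)$ for two triples of $B_0$ and, for each $m$, for one triple of $B_m$ containing $m$.
Call {\em good} an irrational triple for which this equality holds.
By (\ref{eq:plucker}), a basis with two good triples has four, and we then call it good as well.
Thus $B_0$ is good, then each $B_m$, then any other basis in $B_0\cup\{m\}$, since it shares one triple with $B_0$ and another with $B_m$.
If a basis $B$ has two indices $m,m'$ outside $B_0$, then each of $B\setminus\{m\}$ and $B\setminus\{m'\}$ extends to a basis by an index of $B_0$.
By induction on $|B\setminus B_0|$, all the bases are good.

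By (F2), this defines a unique $x(z)\in\R^n/E$, which is $N\Z^n$-periodic and close to $\gamma$.
The thresholds of the triples which avoid $m$ do not depend on $z_m$.
By (F2) again, there are reals $d_m(z)$ such that
$$
x(z+e_m)-x(z)=d_m(z)e_m\pmod E.
$$
Since $n\geq 4$, any two basis vectors $e_m$ and $e_{m'}$ are independent modulo $E$.
Computing $x(z+e_m+e_{m'})-x(z)$ in two ways then shows that $d_m(z)$ depends only on $z_m$.
Hence $x(z)=\gamma-\delta(z)$ modulo $E$, for a modulation $\delta$ of period $N$ which is as small as we like.
This proves (\ref{eq:straight}) for the irrational triples.

If $J=ijk$ is rational, then $\chi_J$ has two independent periods in $\Z^J$, so it is determined by finitely many tiles $T_{ij}(a,b)$.
By (L1), $\chi_J=\chi_J^\cP$.
As $|\ell_J(z-\gamma)|$ is bounded away from zero and $\delta$ is small, (\ref{eq:straight}) holds for $J$ too.\\

\noindent {\bf Step 5.}
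We show that $\delta\in M(\cP)$.
The modulations of period $N$ form a finite dimensional space, so it suffices to check a finite list of coincidences fixed in advance.
Take one of them, with $k$ terms, and assume that $b=\sum\lambda_a\ell_{J_a}(\delta(z^a))$ is non-zero.
By the definition of a circuit, the forms $\lambda_a\ell_{J_a}$ map $R$ onto the space of $k$-tuples with sum zero.
There is thus $x\in R$, bounded independently of $\cT$, such that
$$
\lambda_a\ell_{J_a}(z^a+x+\delta(z^a)-\gamma)=b/k\qquad\textrm{for all }a.
$$
Choose $u\in N(R\cap\Z^n)$ very close to $x+E$.
By (\ref{eq:straight}), all the numbers $\lambda_a\chi_{J_a}(z^a+u)$ have the sign of $b$.

By (\ref{eq:straight}) again, the tile $T_{12}(u_1,u_2)$ is at bounded distance from $E$, hence from the points $z^a+u$, with a bound independent of $\cT$.
So (L2) shows that the same signs occur in $\cP$ at points $z^a+u'$, with $u'\in R$.
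This is impossible, since $\sum\lambda_a\ell_{J_a}(z^a+u'-\gamma)=0$.
\end{proof}

Note that (\ref{eq:straight}) bounds the thickness, so Condition (A) alone yields weak local rules.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strong and perfect local rules}
\label{sec:proofs}

\noindent\emph{Proof of Theorem~\ref{th:main}.}
Assume that $\cP$ admits strong local rules.
By Proposition~\ref{prop:levitov}, every triple has a subperiod.
By Proposition~\ref{prop:normal}, either (A1) holds or $E$ lies in a family (\ref{eq:pencil}).
In the latter case, Proposition~\ref{prop:pencil} shows that $R$ does not contain the whole family, which is (A2).
Proposition~\ref{prop:modulation} gives (B).

Conversely, assume (A) and (B).
By Lemma~\ref{lem:local} and Proposition~\ref{prop:straight}, for $r$ large enough, any tiling with $\cT(r)\subset\cP(r)$ has a lift which satisfies (\ref{eq:straight}) with a constant $\delta$.
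By Lemma~\ref{lem:tube}, this lift lies in $E+\gamma-\delta+[0,1]^n$.
\hfill$\Box$\\

The criterion is effective when $E$ and $\gamma$ are given by algebraic numbers.
Rational lines, subperiods, $R$ and the normal form of Proposition~\ref{prop:normal} are found by linear algebra over $\Q$.
It suffices to test (A2) on this one family: if it fails there, then there are no weak local rules, so it fails for every family.
For each circuit, the coincidences are the integer solutions of a linear system, and only their residues modulo the $q_i$'s matter.
So $M(\cP)$ is the kernel of a computable matrix.
In particular, {\em Condition {\rm (B)} holds as soon as all the $q_i$'s are equal to $1$.}\\

\noindent\emph{Proof of Corollary~\ref{cor:fields}.}
The bound on the degree follows from Theorem~\ref{th:main} and Proposition~\ref{prop:degree}, and rational slopes give the field $\Q$.
Let $t>0$ be irrational, with minimal polynomial $P$ of degree at most $n-3$.
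Let $E_s$ be generated by
$$
\left(\frac{1}{s+i}\right)_{1\leq i\leq n}
\qquad\textrm{and}\qquad
\left(\frac{i^2}{s+i}\right)_{1\leq i\leq n}.
$$
This is a family (\ref{eq:pencil}), with $F$ generated by $(1)_i$ and $(i^2)_i$.
For $E_t$, one has $G_{ij}>0$ when $i<j$, so one can take $\vec v_i=(\cos\frac{i\pi}{n},\sin\frac{i\pi}{n})$.

If $(x_i)_i\in E_t$ is rational, then $(x_i)_i$ and $(ix_i)_i$ both lie in $F$.
This gives a relation $i(\alpha+\beta i^2)=\alpha'+\beta'i^2$ for more than three values of $i$, whence $x=0$.
So $E_t$ contains no rational line.
Partial fractions provide rationals $c_i$ such that
$$
\sum_i\frac{c_i}{s+i}=\frac{P(s)}{\prod_i(s+i)}
\qquad\textrm{and}\qquad
\sum_i\frac{c_ii^2}{s+i}=\frac{s^2P(s)}{\prod_i(s+i)},
$$
the second identity holding because $s^2P(s)$ has degree less than $n$.
The hyperplane $\sum c_ix_i=0$ thus contains $E_s$ exactly when $P(s)=0$, and (A2) holds.

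Every triple $ijk$ is irrational, and (\ref{eq:L}) shows that it has the subperiod
$$
\bigl((i+j)(i+k),~(j+i)(j+k),~(k+i)(k+j)\bigr).
$$
Given $i$ and a prime, at least two indices $j\leq 5$ other than $i$ are such that this prime does not divide $i+j$.
Hence $q_i=1$, and (B) holds for every regular $\gamma$.
The field of $E_t$ is $\Q(t)$.
\hfill$\Box$\\

For quadratic slopes, the same space $M(\cP)$ also decides whether the rules can be perfect.

\begin{theorem}\label{th:perfect}
Assume that $E$ is generated by vectors with entries in a quadratic field and contains no rational line.
Then $\cP$ admits perfect local rules if and only if {\rm (A)} holds and $M(\cP)=R$.
\end{theorem}

\begin{proof}
If all the patterns of a tiling occur in $\cP$, then by compactness its lift lies in $E+\gamma'+[0,1]^n$ for some $\gamma'$ in the closed set $\gamma+R+\Z^n$.
Perfect rules are thus strong, so (A) and (B) hold.
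Suppose that some constant $\delta\in M(\cP)$ is not in $R$.
By Lemma~\ref{lem:tube} and (F2), the only tube of thickness one which contains $\cP_\varepsilon=\cP(E,\gamma-\varepsilon\delta)$ is its own.
As $\varepsilon\delta\notin R+\Z^n$ for small $\varepsilon\neq 0$, this tiling has a pattern which is not in $\cP$.
By Proposition~\ref{prop:deform}, the rules are not perfect.

Conversely, assume (A) and $M(\cP)=R$.
Let $K$ now denote the quadratic field, and scale the $\ell_J$'s and the circuits to have coefficients in $K$.
The plane $E$ and its conjugate meet in a rational space, hence trivially, and $R$ is their sum.
So $R/E$ is a plane, and $R\cap\Q^n$ maps bijectively onto its points over $K$.
A circuit which carries a coincidence has thus $k=2$ or $k=3$ terms.
The tuples $(\ell_{J_a}(z^a))_a$ of its coincidences form a coset of a finitely generated subgroup of $\{x\in K^k~|~\sum\lambda_ax_a=0\}$.
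The image of $R\cap\Z^n$ spans this space over $\Q$.
Hence these tuples form finitely many orbits under $R\cap\Z^n$.
Fix a coincidence $(\hat z^a)$ in each orbit.

Let $\cT$ be $\rho$-close to $\cP$, with $\rho$ large.
It satisfies (\ref{eq:straight}) with a constant $\delta\in R$.
Assume that some finite family of its signs does not occur in $\cP$.
Lemma~\ref{lem:window} gives a circuit with $\lambda_a\chi_{J_a}(z^a)>0$ and
$$
\sum\lambda_a\ell_{J_a}(z^a+\delta-\gamma)=\sum\lambda_a\ell_{J_a}(z^a-\gamma)\leq 0.
$$
Each term on the left is non-negative, hence zero, and we have a coincidence.
Since $\chi_J$ depends only on $\ell_J$, we may take $z^a=\hat z^a+u$ with $u\in R\cap\Z^n$.
The numbers $\ell_{J_a}(u)$ are then bounded independently of $\cT$.
If $k=3$, this bounds the distance from $u$ to $E$.
If $k=2$, we get the same bound after changing $u$ by an element of $R\cap\Z^n\cap\ker\ell_{J_1}$, because this group has a non-zero image in the line $(R\cap\ker\ell_{J_1})/E$.
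As in Step 5 above, (L2) now yields a contradiction.
By Lemma~\ref{lem:local}, all the patterns of $\cT$ occur in $\cP$.
\end{proof}

\noindent We end with three examples, where $\varphi$ denotes the golden ratio.
\begin{itemize}
\item
The golden octagonal slope of \cite{BFper} is generated by $(-1,0,\varphi,\varphi)$ and $(0,1,\varphi,1)$.
It contains no rational line, has the cross-ratio $\varphi^2$, and $R=\R^4$.
The subperiods $e_1+e_2$ of $123$ and $e_3+e_4$ of $234$ give $q_i=1$.
Its canonical tilings thus have strong, and even perfect, local rules.

\item
Double the last entry of both generators.
Condition (A1) still holds, so there are weak local rules.
The shadow equations are $g_0=\varphi x_1-\varphi x_2+x_3$ and
$$
g_1=\tfrac12x_4+\varphi x_1-x_2,\qquad g_2=g_1-\varphi^{-1}g_0,\qquad g_3=g_1-g_0.
$$
Each circuit can be written with units of $\Z[\varphi]$ as coefficients.
In a coincidence, the terms which involve $x_4$ (there are at most three) satisfy $\sum\lambda_a=0$ and $\sum\lambda_az^a_4\in 2\Z[\varphi]$.
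This forces the $z^a_4$'s to have the same parity.
Hence $\delta(z)=(0,0,0,(-1)^{z_4})$ lies in $M(\cP)$, and there are no strong local rules.

\item
The pentagonal tilings have the slope generated by $(\cos\frac{2j\pi}{5})_j$ and $(\sin\frac{2j\pi}{5})_j$, with $j$ modulo $5$.
Here $R$ is the kernel of $\Sigma=\sum x_j$, and the ten shadow equations are $g_j=x_{j-1}+x_{j+1}-\varphi^{-1}x_j$ and $g_j-\Sigma$.
Condition (A1) holds and $q_j=1$, so there are strong local rules for every regular $\gamma$.
One has
$$
g_{j-1}+g_{j+1}+\varphi g_j=\Sigma
\qquad\textrm{and}\qquad
g_{j-2}+g_{j+2}-\varphi^{-1}g_j=\varphi^{-2}\Sigma.
$$
It follows that each circuit has unit coefficients and sums to $c\Sigma$, where $c$ is zero or a unit.
It carries a coincidence exactly when $c\Sigma(\gamma)\in\Z[\varphi]$.
So the rules can be perfect if and only if $\sum\gamma_j\in\Z[\varphi]$, which is the theorem of Le \cite{le95}.
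\end{itemize}

\end{document}
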